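\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\stat}{\mathsf{stat}}
\newcommand{\lab}{\mathsf{label}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Symmetric chains for generalized $q,t$-Catalan numbers]{A short proof of the symmetric chain formula\\ for generalized $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Hawkes, Schilling and Rainbolt expressed the generalized $q,t$-Catalan number $F(a,b,c)$, for $a+1\geqslant b$ and $a+1,b+1\geqslant c\geqslant 0$, as a generating function for the subdiagrams of a three-row Young diagram, and decomposed these subdiagrams into symmetric chains. We give a short, self-contained proof of their theorem, with the same range of parameters and the same statistic.

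The defining sum over tableaux is evaluated directly as a signed sum of chains, and one reflection cancels the negative terms. After a change of coordinates, each surviving chain is a hook preceded by a segment.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $q,t$-Catalan numbers of Garsia and Haiman~\cite{GH96} and their rational versions can be written as sums of rational functions over standard Young tableaux~\cite{GN15}. The same sums make sense for any sequence of integer exponents, and in this generality they arise in the study of flag Hilbert schemes and of the homology of Coxeter links~\cite{GNR21,OR17}. Negu\c{t} conjectured that they have nonnegative coefficients when the exponents are nonnegative and weakly decreasing; see~\cite[Conjecture 1.3]{GHSR20}.

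We consider tableaux with four boxes. If the entry $k$ of a standard tableau $T$ lies in row $i$ and column $j$, put $z_k=q^{j-1}t^{i-1}$. The \emph{generalized $q,t$-Catalan number} is
\begin{equation}
\label{eq:def}
	F(a,b,c)=\sum_T z_2^az_3^bz_4^c\prod_{k=2}^4\frac{1}{(1-1/z_k)(1-qtz_{k-1}/z_k)}
	\prod_{i<k}\frac{(1-z_i/z_k)(1-qtz_i/z_k)}{(1-qz_i/z_k)(1-tz_i/z_k)},
\end{equation}
where every binomial that vanishes is omitted.

Let $\Lambda$ be the set of partitions contained in $(a+b+c,b+c,c)$, and let $\area(\mu)=a+2b+3c-|\mu|$. A \emph{symmetric chain} with \emph{area range} $[r,R]$ is a subset of $\Lambda$ whose elements have areas $r,r+1,\ldots,R$, each occurring once. A decomposition of $\Lambda$ into symmetric chains defines a statistic: on a chain with area range $[r,R]$, set $\stat(\mu)=r+R-\area(\mu)$. Our aim is to give a simple proof of the main result of~\cite{GHSR20}.

\begin{theorem}[{\cite[Theorem 1.4]{GHSR20}}]
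\label{thm:main}
Let $a,b,c$ be integers such that
\begin{equation}
\label{eq:hyp}
	a+1\geqslant b,\qquad a+1\geqslant c,\qquad b+1\geqslant c,\qquad c\geqslant 0.
\end{equation}
There is an explicit decomposition of $\Lambda$ into symmetric chains whose statistic satisfies
\[
	F(a,b,c)=\sum_{\mu\in\Lambda}q^{\area(\mu)}t^{\stat(\mu)}.
\]
In particular, $F(a,b,c)$ is a polynomial with nonnegative integer coefficients.
\end{theorem}

At $t=q^{-1}$ every chain contributes a sum $q^{-k}+q^{-k+2}+\cdots+q^k$. So, as observed in~\cite{GHSR20}, the theorem has the following consequence.

\begin{corollary}
Under~\eqref{eq:hyp}, the even part and the odd part of $F(a,b,c)|_{t=q^{-1}}$ each have unimodal coefficients.
\end{corollary}

The original proof derives a two-step recursion for $F(a,b,c)$, obtains its initial values with the help of Tesler matrices, and checks the recursion for a combinatorial sum. It then connects this sum to $\Lambda$ through four indexing sets (tails, pseudoheads, heads and quasiheads), with bijections that are verified one inequality at a time. The proof below uses neither the recursion nor these bijections. It has three steps.
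\begin{enumerate}
\item Partial fractions turn~\eqref{eq:def} into a signed sum of chains, indexed by the lattice points of a polygon (Proposition~\ref{prop:signed}).
\item The unwanted terms all have the same degree, and they cancel under one reflection (Section~\ref{sec:cancel}).
\item In suitable coordinates, the remaining terms count hooks in $\Lambda$, each preceded by a possibly empty segment (Sections~\ref{sec:strings} and~\ref{sec:appendages}).
\end{enumerate}

\begin{remark}
The chains and the statistic are due to~\cite{GHSR20}, as are the splitting~\eqref{eq:HtoF} and the division of a chain into a string and an appendage. What is new here is the signed formula, its cancellation, and the description of the strings as level sets. No result of~\cite{GHSR20} is assumed. Cutting a product of two chains into hooks is the classical device of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{dBTK51}. The endpoint formula~\eqref{eq:chain} appears in~\cite[Lemma 3]{LLL14}, where it is credited to Mazin. A different signed sum of chains was conjectured by Hawkes~\cite{Haw22} for rational $q,t$-Catalan numbers.
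\end{remark}

\begin{remark}
Before~\cite{GHSR20}, Lee, Li and Loehr~\cite{LLL14} treated the case $a=b=c$ with the $\mathsf{dinv}$ statistic. More recently, the shuffle theorem of~\cite{BHMPS23} gave a positive formula for all diagrams cut out by a line, and Le Mogne and Pons~\cite{LMP26} studied the two-row diagrams of this kind directly. A three-row diagram cut out by a line has $|a-b|\leqslant 1$, so these results do not contain Theorem~\ref{thm:main}. We know of no proof of the full theorem other than the original one.
\end{remark}

Section~\ref{sec:algebra} establishes the signed formula. Section~\ref{sec:comb} states the explicit form of Theorem~\ref{thm:main} and works out an example. Section~\ref{sec:proofs} contains the proofs, and ends by recovering the two explicit formulas of~\cite[Section 3]{GHSR20}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic side}
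\label{sec:algebra}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on we assume~\eqref{eq:hyp} and write
\[
	N=b+c,\qquad L=a+b+c,\qquad A=a+2b+3c,\qquad M=A-N=a+N+c.
\]
Thus $\Lambda=\{(x,y,z)\in\ZZ^3\mid 0\leqslant z\leqslant y\leqslant x\leqslant L,\ y\leqslant N,\ z\leqslant c\}$. This set is empty if $a=-1$ or $b=-1$; the proof covers these cases too.

\subsection{Summing over the last box}

Transposing a tableau exchanges $q$ and $t$ in~\eqref{eq:def}. Hence
\begin{equation}
\label{eq:HtoF}
	F(a,b,c)=\frac{H(q,t)}{1-t/q}+\frac{H(t,q)}{1-q/t},
\end{equation}
where $H(q,t)/(1-t/q)$ is the part of~\eqref{eq:def} with $z_2=q$. Let $h_n$ be the complete homogeneous symmetric polynomial of degree $n$, with $h_{-1}=0$.

\begin{lemma}
\label{lem:H}
We have
\begin{equation}
\label{eq:H}
	H(q,t)=\frac{q^{a+2b}\,h_c(q^3,t)}{1-t/q^2}+\frac{q^at^b\,h_c(q^2,qt)}{1-q^2/t}+q^at^{b+2}\,h_{c-1}(q^2,qt,t^2).
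\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(z_1,\ldots,z_{k-1};\xi)$ be the $k$-th factor of the product in~\eqref{eq:def}, with $\xi$ in place of $z_k$. Cancelling identical binomials, which is compatible with omitting the vanishing ones, gives
\begin{align*}
	\phi(1;\xi)&=\frac{1}{(1-q/\xi)(1-t/\xi)}, &
	\phi(1,q,q^2;\xi)&=\frac{1}{(1-q^3/\xi)(1-t/\xi)},\\
	\phi(1,q;\xi)&=\frac{1}{(1-q^2/\xi)(1-t/\xi)}, &
	\phi(1,q,t;\xi)&=\frac{1-q^2t/\xi}{(1-q^2/\xi)(1-qt/\xi)(1-t^2/\xi)}.
\end{align*}
In each case the poles are exactly the possible values of $z_k$. The partial fraction expansion of $\prod_{i=1}^m(1-\xi_i\tau)^{-1}$ gives the standard identity
\[
	\sum_{i=1}^m\xi_i^n\prod_{j\neq i}\frac{1}{1-\xi_j/\xi_i}=h_n(\xi_1,\ldots,\xi_m)\qquad(m\geqslant 2,\ n\geqslant -1).
\]
Use it to sum over $z_4$, first for $z_3=q^2$ and then for $z_3=t$. The result is
\[
	H(q,t)=\frac{q^{a+2b}}{1-t/q^2}\,h_c(q^3,t)+\frac{q^at^b}{1-q^2/t}\Bigl(h_c(q^2,qt,t^2)-q^2t\,h_{c-1}(q^2,qt,t^2)\Bigr).
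\]
Now substitute $h_c(q^2,qt,t^2)=h_c(q^2,qt)+t^2h_{c-1}(q^2,qt,t^2)$.
\end{proof}

\subsection{A signed chain expression}

For arbitrary integers $r$ and $R$, put
\begin{equation}
\label{eq:chain}
	[r,R]_{q,t}=\frac{q^Rt^r}{1-t/q}+\frac{q^rt^R}{1-q/t}=\frac{q^{R+1}t^r-q^rt^{R+1}}{q-t}.
\end{equation}
For $r\leqslant R$ this is $\sum_{k=r}^Rq^kt^{r+R-k}$, the generating function of a symmetric chain with area range $[r,R]$. For all $r$ and $R$,
\begin{equation}
\label{eq:reflect}
	[R+1,r-1]_{q,t}=-[r,R]_{q,t}.
\end{equation}
The signed formula is a sum over
\[
	I=\{(r,w)\in\ZZ^2\mid 0\leqslant w\leqslant c,\ w\leqslant r\leqslant N+c-2w\}.
\]

\begin{proposition}
\label{prop:signed}
We have
\begin{equation}
\label{eq:signed}
	F(a,b,c)=\sum_{(r,w)\in I}[r,\,A-r-\min(r+w,N)]_{q,t}.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:HtoF} and~\eqref{eq:chain}, it suffices to show that $H(q,t)=\sum_{(r,w)\in I}q^{A-r-\min(r+w,N)}t^r$.

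The pairs with $r+w\leqslant N$ are given by $0\leqslant w\leqslant c$ and $w\leqslant r\leqslant N-w$. For fixed $w$ they contribute a geometric progression with $N-2w+1\geqslant b-c+1\geqslant 0$ terms:
\[
	\sum_{r=w}^{N-w}q^{A-2r-w}t^r=\frac{q^{a+2b}(q^3)^{c-w}t^w}{1-t/q^2}+\frac{q^at^b(q^2)^w(qt)^{c-w}}{1-q^2/t}.
\]
Summing over $w$ gives the first two terms of~\eqref{eq:H}.

For $r+w>N$, set $u=r+w-N$ and $v=N+c-r-2w$. Then $(u,v,w)$ runs over all triples with $u\geqslant 1$, $v,w\geqslant 0$ and $u+v+w=c$; the condition $r\geqslant w$ is automatic, because $r=b+2u+v>c$. The corresponding monomial is $q^{M-r}t^r=q^at^b(t^2)^u(qt)^v(q^2)^w$, and these monomials add up to the last term of~\eqref{eq:H}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorial expressions}
\label{sec:comb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Symmetric chain expression}

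Define
\[
	\delta_r=\max\Bigl(0,\Bigl\lceil\frac{r-a}{2}\Bigr\rceil\Bigr),\qquad d(r,w)=\min(r+w-\delta_r,N),
\]
and
\[
	J=\{(r,w)\in I\mid w\geqslant\delta_r\}=\{(r,w)\in I\mid r\leqslant a+2w\}.
\]

\begin{theorem}
\label{thm:chains}
We have
\begin{equation}
\label{eq:positive}
	F(a,b,c)=\sum_{(r,w)\in J}[r,\,A-r-d(r,w)]_{q,t}.
\end{equation}
\end{theorem}

\subsection{Combinatorial expression}

For $\mu=(x,y,z)\in\Lambda$, let
\[
	w(\mu)=\min(z,N-y),\qquad r(\mu)=\min\bigl(y+z-w(\mu),\ L+w(\mu)-x\bigr).
\]
Call $\mu$ \emph{exceptional} if $x+z<N$ and $y>a+2z$, and set
\[
	\lab(\mu)=\begin{cases}
	(y,\ x-y+\delta_y)&\text{if $\mu$ is exceptional,}\\
	(r(\mu),\ w(\mu))&\text{otherwise.}
	\end{cases}
\]

\begin{theorem}
\label{thm:decomp}
Every label lies in $J$. For each $(r,w)\in J$, the partitions with label $(r,w)$ form a nonempty symmetric chain with area range $[r,\,A-r-d(r,w)]$.
\end{theorem}

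Together, Theorems~\ref{thm:chains} and~\ref{thm:decomp} give Theorem~\ref{thm:main}. The statistic of this decomposition is
\begin{equation}
\label{eq:stat}
	\stat(\mu)=|\mu|-d(\lab(\mu)).
\end{equation}

\begin{example}
\label{ex:122}
Let $(a,b,c)=(1,2,2)$, so that $\Lambda$ consists of the $43$ partitions contained in $(5,4,2)$. The sum~\eqref{eq:signed} has twelve terms. Two of them equal $[4,3]_{q,t}=0$, and four more cancel because $[5,2]_{q,t}=-[3,4]_{q,t}$ and $[6,1]_{q,t}=-[2,5]_{q,t}$. The other six are the chains in Table~\ref{tab:122}.
\end{example}

\begin{table}[ht]
\caption{The chains for $(a,b,c)=(1,2,2)$. The partition $(x,y,z)$ is written $xyz$.}
\label{tab:122}
\begin{tabular}{cccl}
\toprule
label & area range & exceptional & other partitions\\
\midrule
$(0,0)$ & $[0,11]$ & & 000, 100, 200, 300, 400, 500, 510, 520, 530, 540, 541, 542\\
$(1,0)$ & $[1,9]$ & & 110, 210, 310, 410, 420, 430, 440, 441, 442\\
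$(1,1)$ & $[1,8]$ & & 111, 211, 311, 411, 511, 521, 531, 532\\
$(2,1)$ & $[2,7]$ & 220 & 221, 321, 421, 431, 432\\
$(2,2)$ & $[2,6]$ & 320 & 222, 322, 422, 522\\
$(3,1)$ & $[3,5]$ & 330 & 331, 332\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Both here and in~\cite{GHSR20}, a symmetric chain need not be totally ordered by inclusion. In Example~\ref{ex:122}, both constructions place $(3,2,0)$ and $(2,2,2)$ in the same chain.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partition chains and proofs}
\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cancellation}
\label{sec:cancel}

The next lemma is used in the proofs of both theorems.

\begin{lemma}
\label{lem:key}
Let $r>a$ and $j\geqslant 0$.
\begin{enumerate}[\upshape(i)]
\item $(r,j)\in I$ if and only if $r+2j\leqslant N+c$, that is, if and only if $j<\delta_{M+1-r}$.
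\item If $r+j<N$, then $(r,j+\delta_r)\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r\geqslant a+1\geqslant\max(b,c)$. So $r+2j\leqslant N+c=b+2c$ forces $j\leqslant c\leqslant r$. Moreover, this inequality can be written as $2j<(M+1-r)-a$. This proves (i). Part (ii) follows from (i), since
\[
	r+2(j+\delta_r)\leqslant 2(r+j)+1-a\leqslant 2N-1-a\leqslant N+c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Substitute $w=j+\delta_r$ in~\eqref{eq:positive}. Its right-hand side becomes the part of the sum~\eqref{eq:signed} indexed by
\begin{equation}
\label{eq:survivors}
	\{(r,j)\in I\mid (r,j+\delta_r)\in I\}.
\end{equation}
The omitted pairs $(r,j)\in I$ have $r>a$. By Lemma~\ref{lem:key}(i), there are $\min(\delta_r,\delta_{M+1-r})$ of them for each $r$. By Lemma~\ref{lem:key}(ii), each satisfies $r+j\geqslant N$, and so contributes $[r,M-r]_{q,t}$. Their total contribution is the finite sum
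\[
	\sum_{r\in\ZZ}\min(\delta_r,\delta_{M+1-r})\,[r,M-r]_{q,t}.
\]
By~\eqref{eq:reflect}, the reflection $r\mapsto M+1-r$ changes the sign of every summand. Hence the sum is zero.
\end{proof}

\subsection{Strings}
\label{sec:strings}

We first change coordinates in the two upper rows of a partition. Given $(y,z)\in\ZZ^2$, put
\begin{equation}
\label{eq:coords}
	\epsilon=\max(0,y+z-N),\qquad (s,w)=(y+\epsilon,\ z-\epsilon).
\end{equation}
Then $s+w=y+z$, $w=\min(z,N-y)$ and $y=\min(s,N-w)$. In particular,~\eqref{eq:coords} is a bijection of $\ZZ^2$.

\begin{lemma}
\label{lem:coords}
The map~\eqref{eq:coords} sends $\{(y,z)\mid 0\leqslant z\leqslant y\leqslant N,\ z\leqslant c\}$ onto $I$.
\end{lemma}

\begin{proof}
On the half-plane $y+z\leqslant N$ the map is the identity, and both sets are cut out by $0\leqslant z\leqslant\min(y,c)$. If $y+z>N$, then $w=N-y$ and $s+2w=N+z$. So the inequalities $y\leqslant N$ and $z\leqslant c$ are equivalent to $w\geqslant 0$ and $s+2w\leqslant N+c$. They imply all the other inequalities defining the two sets, because they give $0\leqslant w<z\leqslant c\leqslant b+1\leqslant y<s$.
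\end{proof}

Therefore $\Lambda$ is identified with the set of triples $(x,s,w)$ such that
\[
	(s,w)\in I,\qquad \min(s,N-w)\leqslant x\leqslant L.
\]
In these coordinates,
\[
	|\mu|=x+s+w,\qquad w(\mu)=w,\qquad r(\mu)=\min(s,L+w-x).
\]
Since $w\leqslant r(\mu)\leqslant s$, the pair $(r(\mu),w(\mu))$ always lies in $I$. For $(r,w)\in J$, the \emph{string} $S(r,w)$ is the set of $\mu\in\Lambda$ with $r(\mu)=r$ and $w(\mu)=w$.

\begin{lemma}
\label{lem:strings}
The strings partition the set of non-exceptional elements of $\Lambda$. The string $S(r,w)$ is nonempty, and the sizes of its elements are the integers from $r+\min(r+w,N)$ to $A-r$, each occurring once.
\end{lemma}

\begin{proof}
A partition lies in no string exactly when $r(\mu)>a+2w$, that is, when $s>a+2w$ and $x+w<N$. This condition and the condition of being exceptional each imply $y+z<N$, since $y\leqslant x$ and $w=\min(z,N-y)$. But then $(s,w)=(y,z)$, and the two conditions coincide.

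For $(r,w)\in J$ we have $N-w\leqslant L+w-r\leqslant L$. So, in the $(x,s)$-plane, the level set $\min(s,L+w-x)=r$ is the complete hook
\[
	\bigl(\min(r,N-w),\ r\bigr)\ \longrightarrow\ (L+w-r,\ r)\ \longrightarrow\ (L+w-r,\ N+c-2w),
\]
where each arrow stands for zero or more unit steps. Along the hook, $x+s+w$ increases one unit at a time from $r+\min(r+w,N)$ to $A-r$.
\end{proof}

\subsection{Appendages}
\label{sec:appendages}

An exceptional partition satisfies $a<y\leqslant x<N$. Its label $(y,x-y+\delta_y)$ therefore lies in $J$, by Lemma~\ref{lem:key}(ii). For $(r,w)\in J$, the \emph{appendage} $E(r,w)$ is the set of exceptional partitions with label $(r,w)$.

\begin{lemma}
\label{lem:appendages}
The sizes of the elements of $E(r,w)$ are the integers $k$ with
\[
	r+d(r,w)\leqslant k<r+\min(r+w,N),
\]
each occurring once.
\end{lemma}

\begin{proof}
Put $j=w-\delta_r\geqslant 0$. By definition, $E(r,w)$ consists of those triples
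\[
	(r+j,\ r,\ z),\qquad 0\leqslant z<\min(N-r-j,\ \delta_r),
\]
that lie in $\Lambda$. All of them do: if there is such a triple, then $r>a$, so $z<N-a-1\leqslant c\leqslant r$, and also $r+j\leqslant N-1\leqslant L$.

If $r+j\geqslant N$, then both $E(r,w)$ and the stated range are empty. Otherwise $d(r,w)=r+j$, and the size $2r+j+z$ runs through the stated range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We have seen that every label lies in $J$. The partitions with label $(r,w)$ form the set $E(r,w)\cup S(r,w)$. By Lemmas~\ref{lem:strings} and~\ref{lem:appendages}, this set is nonempty and its sizes are the integers from $r+d(r,w)$ to $A-r$, each occurring once. Its areas therefore run from $r$ to $A-r-d(r,w)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with the original formulas}

It takes only a substitution to recover Theorems 3.1 and 3.5 of~\cite{GHSR20} in the form stated there.

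\subsubsection*{The statistic}
The exceptional partitions are those with $z<\min(N-x,\lceil(y-a)/2\rceil)$, which is Case 2 of~\cite[Section 3.2]{GHSR20}. For them,~\eqref{eq:stat} gives $\stat(\mu)=y+z$. For any other partition, with label $(r,w)$, it gives
\[
	\stat(\mu)=|\mu|-r-w+\max\bigl(0,\ \lceil\tfrac{r-a}{2}\rceil,\ r+w-N\bigr).
\]
Case 1(a) there is the condition $x+y-z+2\epsilon<L$, that is, $s<L+w-x$. The remaining partitions fall into Case 1(b)(i) if $y+z<N$ and into Case 1(b)(ii) otherwise. Substituting the labels, and noting that $r+w\leqslant y+z<N$ in Case 1(b)(i), we get:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\toprule
\text{Case} & (r,w) & \stat(\mu)\\
\midrule
\text{1(a)} & (y+\epsilon,\ z-\epsilon) & x+\max\bigl(0,\lceil\frac{y-a}{2}\rceil,\,y+z-N,\,\lceil\frac{2y+z-L}{2}\rceil\bigr)\\
\text{1(b)(i)} & (L+z-x,\ z) & 2x+y-z-L+\max\bigl(0,\lceil\frac{N+z-x}{2}\rceil\bigr)\\
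\text{1(b)(ii)} & (L+N-x-y,\ N-y) & 2x+3y+z-L-2N\\
 & & \quad{}+\max\bigl(0,\lceil\frac{2N-x-y}{2}\rceil,\,L+N-x-2y\bigr)\\
\bottomrule
\end{array}
\]
This is the statistic of~\cite[(3.1)]{GHSR20}. The chain with label $(r,w)$ is the one indexed there by the tail $(L+w-r,N-w,c)$.

\subsubsection*{The sum over quasiheads}
By Lemma~\ref{lem:coords}, we may write the elements of $I$ as $(r,j)=(y+\epsilon,z-\epsilon)$. The corresponding term of~\eqref{eq:signed} is $[y+\epsilon,A-2y-z]_{q,t}$. Let $m_z\in\{0,1\}$ be the remainder of $c-z$ modulo $2$. We claim that $(r,j)$ belongs to the set~\eqref{eq:survivors} if and only if $2y+2z\leqslant M-m_z$.

If $y+z<N$, both conditions hold, by Lemma~\ref{lem:key}(ii) and because $2N-2\leqslant M-1$. If $y+z\geqslant N$, then $r+2j=N+z$ and $r=2y+z-N$, so Lemma~\ref{lem:key}(i) gives
\[
	(r,j+\delta_r)\in I\iff 2\delta_r\leqslant c-z\iff r-a\leqslant c-z-m_z\iff 2y+2z\leqslant M-m_z.
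\]
(For $r\leqslant a$ all four conditions hold.) Hence Theorem~\ref{thm:chains} can be rewritten as
\[
	F(a,b,c)=\sum_{\substack{0\leqslant z\leqslant c,\ \ z\leqslant y\leqslant b+c\\ 2y+2z\leqslant a+b+2c-m_z}}[\,y+\max(0,y+z-b-c),\ A-2y-z\,]_{q,t},
\]
which is~\cite[Theorem 3.1]{GHSR20}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
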